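# Fixed-Parameter Tractable Editing to Circular-Arc Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is circular-arc if it records the intersections in a family of arcs of a circle. We give the first fixed-parameter algorithm for turning a graph into a circular-arc graph by $k$ operations. The operations are vertex deletions, edge deletions and edge additions, each with its own budget. The algorithm is deterministic and runs in time $f(k)\,n^{O(1)}$ for a computable function $f$. It rests on a vertex insertion theorem: if one vertex cannot be added to a circular-arc graph of large rank-width, then we can find a small region that every cheap repair must meet. The theorem is proved with the split-tree of the chords spanned by the arcs.

## 1 Introduction

A family of arcs on a circle defines a *circular-arc graph*, with one vertex per arc and one edge per intersecting pair. Tucker [24] recognized these graphs in polynomial time, and McConnell [20] did so in linear time. The next natural question is whether a graph can be made circular-arc by few changes. With vertex deletions this is NP-hard [19], so one asks for running time $f(k)\,n^{O(1)}$, where $k$ is the number of changes.

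Cai [5] obtained such algorithms for all classes with finitely many forbidden induced subgraphs. Other classes have been treated one at a time (see [11] for a survey). Examples are chordal editing [8], interval completion [25], interval vertex deletion [7], unit interval editing [6], and vertex deletion to bipartite permutation graphs [4]. The work closest to ours is that of Cao, Wang and Yuan [9], on proper and proper Helly circular-arc graphs. All these results use the list of forbidden induced subgraphs. For general circular-arc graphs no such list has been published, and the known characterization [13] lives in an auxiliary graph. To our knowledge, the parameterized complexity of vertex deletion, edge deletion, completion and editing has remained open for this class.

We show that all four problems are fixed-parameter tractable (Theorem 4.5).

Our starting point is the circle graph recognition algorithm of Gioan, Paul, Tedder and Corneil [14]. They decide whether a vertex can be inserted by inspecting the split-tree. A prime node has a unique chord diagram. Only the subtrees that receive an end of the new chord need rearranging, and a rearranged subtree can be spliced back without disturbing the others. We apply this idea to the chords joining the ends of the arcs. That these chords govern the normal models of a circular-arc graph goes back to Hsu [16] and was developed by Krawczyk [18].

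Arcs cause two difficulties that chords do not. Deleting one vertex can move arbitrarily many endpoints of a normal model. Inserting one vertex shortens its non-neighbours, which can force arbitrarily many subtrees to be redrawn. After bounding the alternation of low-rank cuts (Section 3.1) and isolating one prime node (Section 3.2), we handle the first difficulty in Section 3.3 and the second in Section 3.4.

Section 4 derives the algorithm by combining the insertion theorem with established methods: iterative compression [22], irrelevant vertices [23], and replacement by small equivalent graphs [1]. Our use of alternation follows the dealternation idea of Bojańczyk and Pilipczuk [2].

## 2 Preliminaries

### 2.1 Basic Definitions and Terminology

Graphs are finite and simple, with vertex set $V$ of size $n$. Two vertices are *twins* if their closed neighbourhoods are equal. The universal vertices form one twin class.

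An instance consists of a graph $G$ and integers $k_1,k_2,k_3$ with sum $k$. A *solution* is a set of at most $k_1$ vertex deletions, $k_2$ edge deletions and $k_3$ edge additions that makes $G$ circular-arc. It *touches* at most $2k$ vertices.

The *cut-rank* $\rho(A)$ is the rank over $GF(2)$ of the adjacency matrix between $A$ and $V\setminus A$. It is symmetric and submodular. The vertices of $A$ have at most $2^{\rho(A)}$ different neighbourhoods outside $A$. A *rank-decomposition of width $w$* is a rooted binary tree with leaf set $V$ in which the leaves below any node form a set of cut-rank at most $w$.

A set $W\subseteq V$ is *$\delta$-linked* if, for all $A\subseteq V$,
$$\rho(A)\ \ge\ \min(|W\cap A|,\,|W\setminus A|)-\delta .$$
This property passes to subsets of $W$ and to induced supergraphs of $G$. The approximation algorithm of Oum and Seymour gives the following.

**Theorem 2.1 ([21]).** *Given $G$ and $w$, one can find in time $2^{O(w)}n^{O(1)}$ either a $0$-linked set of size $w$ or a rank-decomposition of width $O(w)$.*

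### 2.2 The Split-Tree of a Circle Graph

A *chord diagram* is a circular word in which every letter (*chord*) has two occurrences (*endpoints*). Two chords *cross* if their endpoints alternate. The crossing pairs are the edges of a *circle graph*.

The *runs* of a set $A$ of chords are the maximal factors made of endpoints of $A$. Its *gaps* are the runs of its complement. A factor is *closed* if it contains both or neither endpoint of each chord. The gaps of a connected component are closed, and the diagram of a connected graph has no nonempty proper closed factor.

The *split-tree* of a connected graph $\Omega$ has leaf set $V(\Omega)$ and can be computed in polynomial time [12, 14]. Each node is labelled by a clique, a star or a prime graph. The vertices of the label, called *markers*, correspond to the incident tree-edges. We write $L(p)$ for the set of leaves beyond the marker $p$. A prime label is 2-connected and has at most one universal vertex.

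**Theorem 2.2 ([3, 10]; see [14, Sections 2.4 and 3.2]).** *In every chord diagram of a connected circle graph, the following hold.*

(a) *Each side of a tree-edge has exactly two runs. The runs of $L(p)$ are called the* slots *of $p$. The chords with an endpoint in each slot form a nonempty set, the* frontier *of $p$, which does not depend on the diagram.*

(b) *At any node, replacing each slot by its marker gives a chord diagram of the label.*

(c) *A prime label has one diagram up to reflection. The diagrams of a clique have the form $PP$. Those of a star with centre $c$ have the form $cPcP^{r}$, where $P^r$ is the reverse of $P$.*

### 2.3 Small Sets

Let $W$ be $\delta$-linked in $G$, and put
$$\kappa(A)=\min\{\rho(A')+|A'\cap W| : A'\supseteq A\}.$$
This function is monotone and subadditive, and $\kappa(\{v\})\le2$. A minimizer $A'$ can be found in polynomial time by submodular minimization [17].

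We use the following conventions.

- A quantity is *bounded* if it is at most a computable function of the parameters ($k$, $s$, $\delta$) and of the bounds assumed in the statement at hand. Such a bound never depends on $n$ or on $|W|$.
- Every statement involving $W$ assumes that $|W|$ exceeds a suitable bounded quantity.
- To *compute* means to compute in a bounded multiple of $n^{O(1)}$ steps, with an absolute exponent.
- A set $A$ is *small* if $\kappa(A)$ is bounded. It is *light* if $|A\cap W|<|W|/2$, and *heavy* otherwise.

**Remark 2.3.**

(a) A union of boundedly many small sets is small, and hence light.

(b) If $\rho(A)$ is bounded, then $A$ or $V\setminus A$ is small. For light $A$ we have $\kappa(A)\le2\rho(A)+\delta$, however $A$ was built. Thus bounds do not accumulate along a chain of light sets of bounded cut-rank.

(c) Twin classes are small. Indeed, their subsets have cut-rank at most one, so we can add their vertices one at a time and apply (a) and (b).

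(d) Let $Z$ be small, with minimizer $Z'$. Then $W\setminus Z'$ is $(\delta+\rho(Z'))$-linked in $G-Z'$, and so in $G-Z$. A subset of $V\setminus Z$ is small in $G-Z$ exactly when it is small in $G$: intersect a minimizer with $V\setminus Z$, or add $Z'$ to it. We may therefore apply our lemmas to $G-Z$.

### 2.4 Circular-Arc Graphs

A *model* assigns to each vertex $v$ an arc of $\mathbb R/\mathbb Z$, running clockwise from its *tail* $v^-$ to its *head* $v^+$. All endpoints are distinct, so they form a chord diagram. A universal vertex may instead receive the whole circle, with no endpoints.

A *lift* $\tilde v$ is a component of the preimage of the arc in $\mathbb R$. A model $M'$ of an induced subgraph *extends* $M$ if each arc of $M'$ contains the corresponding arc of $M$. Lifts in $M$ and $M'$ then correspond.

Two arcs with endpoints are in one of these *relations*: they are disjoint, one is nested in the other, they cross, or they *cover* (their union is the circle). For non-crossing arcs, the relation says precisely whether the endpoints of each lie in the other. Two models are *equivalent* if the same vertices have endpoints and all relations agree.

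Fix a linear order on $V$. A model is *normal* if:

- exactly the universal vertices receive the whole circle;
- two consecutive endpoints of crossing arcs are always a tail followed by a head;
- twins are nested according to the fixed order.

A *block* is a maximal sequence of consecutive heads or of consecutive tails. The *right blocker* of $u$ owns the first tail after $u^+$. Its *left blocker* owns the last head before $u^-$. The next lemma is a form of Hsu's normalization [16].

**Lemma 2.4.** *Every model extends to a normal one. In a normal model the following hold for non-universal vertices.*

(a) *Along a block of heads, each arc is nested in the next. These arcs are disjoint from all arcs starting in the following block. In particular, blockers are non-neighbours.*

(b) *Adjacent $u,w$ cover if and only if no non-neighbour of $u$ is equal or adjacent to a non-neighbour of $w$.*

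(c) *Adjacent $u,w$ that do not cover cross if $N[u]$ and $N[w]$ are incomparable. Otherwise they are nested as these sets are.*

*Consequently all normal models of a graph are equivalent.*

*Proof.* Suppose two consecutive endpoints violate the second condition. Swap them by growing an arc. This keeps the graph and removes a crossing, so the process ends.

In the resulting model, consecutive heads $u^+w^+$ give $u\subset w$, and tails behave symmetrically. The last head of a block and the next tail belong to different arcs, since neither arc is universal. These arcs do not cross, so they are disjoint. This proves (a).

Arcs that cover have disjoint complements, which gives one direction of (b). If $u\subset w$, a non-neighbour of $w$ is a common non-neighbour. Suppose that $u,w$ cross, leaving $(u^+,w^-)$ uncovered. Let $b$ be the right blocker of $u$ and $b'$ the left blocker of $w$. By (a), the order is $u^+,b^-,b'^+,w^-$. Either $b$ misses $w$, or it contains $b'^+$. This proves (b).

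If $u,w$ cross with $u^+\in w$, their heads lie in different blocks, so the right blocker of $u$ meets $w$. Symmetrically, the left blocker of $w$ meets $u$. This proves (c).

Finally, twins are nested and share both blocks. They can therefore be reordered by growing arcs. ∎

**Lemma 2.5.** *Let $M$ be a normal model of $G$. Let $M'$ be a normal model of an induced subgraph $G'$ that extends $M$.*

(a) *Let $u,w$ be neither universal nor twins in $G'$, with $\tilde u^+<\tilde w^+$ in $M$. If these two heads share a block, or if the right blocker of $u$ is in $G'$, then $\tilde u^+<\tilde w^+$ in $M'$.*

(b) *Consider the vertices of $G'$ whose two blockers are in $G'$. Their endpoints have the same cyclic order in $M$ and $M'$. Two of them are twins in $G'$ only if they are twins in $G$.*

*Proof.* (a) If the heads share a block, then $N[u]\subseteq N[w]$, and Lemma 2.4 keeps $u$ nested in $w$. Otherwise the tail of the blocker lies between the two heads in $M$, and $u$ cannot grow past it.

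(b) Two adjacent non-twins are distinguished by a blocker of one of them. This gives the claim on twins. By (a) and its mirror image, heads keep their order and so do tails. No endpoint passes the position of its blocker in $M$. So a head and a later tail could exchange places only if they lie in consecutive blocks, and then their arcs are disjoint. ∎

## 3 Rigidity and Vertex Insertion

### 3.1 Alternation Property

Let $(A,B)$ partition the chords of a model. The *sides* of a chord are its arc and the complementary arc. Two sides of $A$-chords are in the same *class* if they are disjoint from the same sides of $B$-chords, and symmetrically for $B$.

The *complexity* of $A$ is its number of classes. If it is $m$, then $B$ has at most $2^m$ classes and $\rho(A)\le m$. A set with boundedly many runs has bounded complexity.

**Lemma 3.1.** *Let $A$ have bounded cut-rank, and be a union of twin classes or an interval of the fixed order. Then $A$ has bounded complexity in a normal model.*

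*Proof.* Colour the vertices of $A$ by their neighbourhoods outside $A$. For $a\in A$, record the coloured isomorphism types of all triples $(a,z,z')$ in $A$, repetitions allowed. There are boundedly many records.

By Lemma 2.4, the relation between $a$ and $b\notin A$ depends on their adjacency and on the existence of at most two witnesses. If $a,a'$ have the same record, witnesses in $A$ for $a$ can be traded for witnesses for $a'$. If $b$ is their twin, then $A$ is an interval, so $a$ and $a'$ compare with $b$ in the same way. ∎

An *exchange* is one of the following configurations, where the roles of $A$ and $B$ may be interchanged:

- two consecutive closed runs $A_1B_1$;
- two pairs of consecutive runs $A_1B_1$ and $A_2B_2$, such that the chords match $A_1$ with $A_2$ and $B_1$ with $B_2$.

Swapping the two runs in each pair gives an equivalent model. Moving the chords of $B_1$ into $A$ does not increase the complexity of $A$, because towards the rest of $B$ their sides behave like those of the chords of $A_1$.

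**Lemma 3.2.** *If $A$ has bounded complexity and there is no exchange, then $A$ has boundedly many runs.*

*Proof.* The *type* of a side is its class together with the class of the opposite side. Types determine the relative position of an $A$-chord and a $B$-chord.

Consider a place where an $A$-endpoint $p$ is immediately followed by a $B$-endpoint $q$. Let $a$ be the side ending at $p$, and $b$ the side starting at $q$. Then $a,b$ are disjoint or cross. If there are many runs, we find many such places $p_1<q_1<p_2<q_2<\cdots$ at which all $a_i$ have one type and all $b_i$ have one type. We produce an exchange.

*Case 1: every $a_i$ is disjoint from every $b_j$.* The $b_j$ are pairwise disjoint, so one of them contains no endpoint of a given $A$-chord. That chord has an *inner* side disjoint from this $b_j$, and hence from all of them. Likewise every $B$-chord has an inner side disjoint from all $a_i$. Each inner side lies in one cell $[q_j,p_{j+1}]$.

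Inner sides in different cells are disjoint. So a given pair of types can occur as an intersecting pair of inner $A$- and $B$-sides in at most one cell. Some cell therefore has no such pair. All its runs are closed, and it has at least two.

*Case 2: every $a_i$ crosses every $b_j$.* Work in $\mathbb R$. For an endpoint $x$, let $f(x)$ be the next lift of the other endpoint of its chord. If two chords cross, $f$ preserves the order between their endpoints. If they do not, then for each endpoint of one, $f$ reverses its order with some endpoint of the other. In particular $f(p_1)<f(q_1)<f(p_2)<\cdots$.

Call an $A$-chord *long* if it crosses all $b_i$, and a $B$-chord *long* if it crosses all $a_i$. All but boundedly many indices $j$ have the following properties.

1. *Every $A$-endpoint in $(q_j,q_{j+1})$ or $(f(q_j),f(q_{j+1}))$ belongs to a long chord.* An endpoint of any other $A$-chord lies in all $b_i$ or in none. But a point of either interval lies in exactly one of $b_j,b_{j+1}$, unless the closed interval contains a whole side of one of these chords. Such a side holds half of the endpoints of the chords $a_i$, so this happens for at most four indices.
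2. *The same holds for $B$-endpoints, with $p$ in place of $q$.*
3. *Every long $B$-chord with an endpoint $y\in(p_j,p_{j+1})$ crosses every long $A$-chord.* Choose one long $A$-chord of each type. Discard $j$ if one of them has an endpoint in $(q_{j-1},q_{j+1})$. For an endpoint $x<q_{j-1}$ of a chosen chord we get $f(x)<f(q_{j-1})<f(p_j)<f(y)$. The case $x>q_{j+1}$ is symmetric.

Take $j-1,j,j+1$ with these properties. Let $B_1$ be the run starting at $q_j$, let $A_1$ be the next run, and let $y$ be the endpoint after $A_1$. Then
$$f(p_j)<f(B_1)<f(A_1)<f(y).$$
All endpoints in this range belong to long chords. The $B$-endpoints have preimages in $(p_j,p_{j+2})$, so $f^{-1}$ preserves the order between $A$- and $B$-endpoints in the range. Hence every $B$-endpoint between $f(p_j)$ and $\max f(A_1)$ lies in $f(B_1)$. Similarly, every $A$-endpoint between $\min f(B_1)$ and $f(y)$ lies in $f(A_1)$. So $f(B_1)$ and $f(A_1)$ are consecutive runs, which gives an exchange. ∎

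### 3.2 Split-Tree Property

In the rest of Section 3, $G$ has a $\delta$-linked set $W$.

**Theorem 3.3.** *Let $C$ be a normal model of $G$. One can compute a partition of the circle into intervals, called* pieces, *and a partition of the non-universal vertices into small sets, called* flaps. *At most one flap is designated* special, *and the following hold.*

(a) *The endpoints of a flap are exactly those in one or two pieces. In the second case, some chord joins the two pieces.*

(b) *Every model equivalent to $C$ can be moved by a homeomorphism of the circle, possibly reversing orientation, so that every chord has its endpoints in the same pieces as in $C$.*

(c) *After this, every arc has a lift whose tail and head lie in the same lifted pieces as in $C$. The only possible exceptions are arcs of the special flap that cross all chords outside it.*

*Proof.* Take a shortest closed factor whose set of chords is heavy. Let $Q$ be the component of the crossing graph containing its first letter. The maximal $Q$-free subfactors are closed and shorter, so they are light. The rest of the word is light as well. By Remark 2.3, all gaps of $Q$ are small. In particular $|Q|\ge5$.

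Consider the split-tree of $Q$. For a side $L$ of a tree-edge, let $\hat L$ consist of $L$ and the gaps of $Q$ inside its two runs. The two sets $\hat L$ and at most four gaps contain all chords, so exactly one of the two sets is heavy. Orient each tree-edge towards its heavy side. A sink is a node at which all sets $\hat L(p)$ are small.

This node is prime. Otherwise list its markers along the word $P$ of Theorem 2.2(c). Each prefix spans a set with at most two runs. The next prefix adds one set $\hat L(p)$ and at most two gaps. By Remark 2.3 all these sets are small. The last one misses only the set of the centre, at most four gaps, and the universal vertices. So $V$ would be small, a contradiction.

Let $p_0$ be the universal marker, if there is one, and call the other markers *ordinary*. The pieces are the intervals spanned by the slots of ordinary markers, and the intervals between consecutive such slots. Intervals without endpoints are absorbed by a neighbour. The flaps are the sets $\hat L(p)$ for ordinary $p$, and the contents of the intermediate intervals. The two intervals holding the slots of $p_0$ together form the special flap. All flaps are small, and (a) holds.

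Let $C'$ be equivalent to $C$. It has the same crossing graph, so by Theorem 2.2 we can align its slots with those of $C$. Choose a frontier chord $c_p$ for each marker $p$. We locate the chords in three steps.

- A frontier chord keeps its slots. If its marker is ordinary, it does not cross some $c_{p'}$. Their relation says which side is the arc, so the arc keeps its side.
- Let $z\in L(p)$ be outside the frontier. The marker $p$ has an ordinary neighbour $p'$, and the arc $c_{p'}$ contains exactly one slot of $p$. The relation between $z$ and $c_{p'}$ determines both the slot and the side of $z$.
- Let $z\notin Q$. Its relations say which arcs of $Q$ contain its endpoints. For ordinary $p$, it lies inside a slot of $p$ exactly when the set of arcs of $L(p)$ containing it differs from the sets for both regions between the slots. (Equality would give a proper closed factor in the diagram of $Q$.) The slot is then determined as above. If $z$ lies in no such slot, the ordinary arcs $c_p$ determine its intermediate interval, because their crossing graph is connected.

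This proves (b). If a chord does not cross some chord outside its flap, their relation determines its side. Only frontier chords of $p_0$ can cross everything outside their flap. This proves (c). ∎

**Lemma 3.4.** *Given a normal model and a small set $A$, one can compute a small set that has boundedly many runs, contains $A$ and all twins of its members, and is a union of flaps together with all universal vertices. We call it a* hull *of $A$.*

*Proof.* Replace $A$ by a minimizer for $\kappa(A)$. If $a\in A$ and $b\notin A$ are twins, then $N[a]$ is determined by $N(a)\setminus A$ and $N(b)\cap A$. So boundedly many twin classes are split. Add them to $A$. Now $A$ has bounded complexity, by Lemma 3.1.

While there is an exchange, consider its $B$-part. If this part is heavy, its complement is a small superset with at most two runs, and we stop. Otherwise move it into $A$. The complexity does not increase, so $A$ stays small by Remark 2.3. In the end there are boundedly many runs, by Lemma 3.2.

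By Theorem 3.3(a), a flap split by $A$ has the end of a run inside one of its pieces. So boundedly many flaps are split. Add them and the universal vertices. ∎

### 3.3 Deletion Property

Deleting vertices far from $A$ creates no new way to draw $A$.

**Lemma 3.5.** *Let $C$ be a normal model of $G$, let $A$ be small, and let $s$ be an integer. One can compute a small set $R\supseteq A$ with the following property. Let $S\subseteq V\setminus R$ with $|S|\le s$, and let $N$ be a normal model of $G-S$. Then some model equivalent to $C$ has the same arcs as $N$ on $A$. Moreover, two vertices of $A$ are twins in $G-S$ only if they are twins in $G$.*

*Proof.* Let $t$ bound $\kappa$ on the flaps of every graph $G-S$ with $|S|\le s$. To *widen* a small set, take a hull. From each end of each run, walk outwards until the vertices met on this walk have $\kappa>t$, and add them. The result is small.

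Let $R_1$ be the widening of $A$, and let $R_2$ be a hull of the widening of $R_1$. For each pair of gaps of $R_2$, equal or not, choose a chord joining them if there is one. Call these chords and the chords of $R_2$ *stable*. Let $R$ consist of $R_2$, the chosen chords, and the blockers of all stable chords. A blocker outside $R_2$ of a chord in $R_2$ owns the first tail after a run or the last head before one. So $R$ is small.

Let $C^*$ be a normal model of $G-S$ extending $C$. By Lemma 2.5(b), stable endpoints have the same cyclic order in $C$ and $C^*$, and the claim on twins holds. Align $N$ with $C^*$ by Theorem 3.3.

Let $P$ be a piece of $C^*$ containing an endpoint $e$ of $R_1$. Walk from $e$ in $C$, in either direction. By the choice of $t$, we meet an endpoint that is not in $P$ before leaving $R_2$. Hence the stable endpoints of $P$ form a factor of $C$ and belong to $R_2$. If $e$ belongs to $A$, they even belong to $R_1$.

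Now let $L$ be a flap of $C^*$ with an endpoint of $A$ in its piece $P$. If its other piece contains an endpoint of $R_1$, select both pieces. Otherwise select only $P$, whose stable endpoints then form a closed factor. In both cases the stable chords of the selected pieces form a set $L_0\subseteq R_2$ that fills one or two factors of $C$. Rewrite these factors as they appear in $N$.

This preserves relations inside $L_0$, since they agree in $C$, $C^*$ and $N$. It preserves the relations of $u\in L_0$ with all other arcs, unless $u$ is an exception in Theorem 3.3(c). In that case both pieces were selected, and $u$ crosses all stable chords outside $L_0$. These include a chord for each pair of gaps of $R_2$ that has one. So in $C$ the chord $u$ crosses every chord outside $L_0$, and its relations are again preserved.

Do this for all flaps meeting $A$. The resulting model is equivalent to $C$ and orders the endpoints of $A$ as $N$ does. A homeomorphism makes the arcs equal. ∎

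### 3.4 Vertex Insertion in Circular-Arc Graphs

In this subsection $G$ is **not** circular-arc, but $G_0=G-y$ is. A *remedy* is a set $S\subseteq V(G_0)$ of size at most $s$ such that $G-S$ is circular-arc. Our goal is a small set that meets all remedies. The vertices of $G_0$ are of two *kinds*: neighbours and non-neighbours of $y$.

Let $D$ be a model of an induced subgraph containing $y$, and fix a lift $J=[l,r]$ of the arc of $y$. Let $D'$ extend $D-y$. A lift $\tilde u$ in $D'$ *fits* if:

- $u$ is a neighbour of $y$ and $\tilde u$ meets $J$; or
- $u$ is a non-neighbour and the corresponding lift in $D$ lies in $(r,l+1)$.

**Lemma 3.6.** *Let $\tilde u,\tilde w$ be fitting lifts of non-neighbours of $y$, both having endpoints in $D'$. Then $\tilde w^+<\tilde u^++1$ in $D'$.*

*Proof.* Otherwise, in $D'$ the lift $\tilde w-1$ starts before $J$ and reaches $\tilde u^+$. So it contains the lift $\tilde u$ of $D$. Thus $u$ and $w$ are adjacent, and in $D$ the lifts $\tilde u,\tilde w$ meet. Then $\tilde w-1$ meets $\tilde w$ in $D'$, which is impossible. ∎

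**Definition 3.7.** Let $Q\subseteq\Phi\subseteq V(G_0)$. We say that $y$ is *insertable on $\Phi$ near $Q$* if there are:

- a model $D$ of $G[\Phi+y]$, with $J$ as above;
- a model $C'$ equivalent to a normal model of $G_0$, which extends $D$ on $\Phi$;
- for each kind $T$, a number $\theta_T\in(l,l+2)$ that is a lifted head, in $C'$, of a vertex of $Q$;

such that, for every $u\in\Phi\setminus Q$ of kind $T$ that is not universal in $G_0$, the lift of $u$ with head in $[\theta_T,\theta_T+1)$ fits.

We need a test for redrawing a single flap.

**Lemma 3.8.** *Fix four disjoint intervals of the circle, called zones. For each vertex of a graph $L$, prescribe the lifted zones of the tail and head of a lift. Assume that each arc prescribed to go from a zone around to the same zone has a non-neighbour, and that all its non-neighbours are prescribed to lie inside that zone. Then one can decide in polynomial time whether $L$ has a model obeying the prescription.*

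*Proof.* Add an induced cycle $f_1g_1\cdots f_4g_4$. Here $f_i$ stands for the $i$-th zone and $g_i$ for the interval following it. Join each vertex of $L$ to those that its prescribed arc meets, and test whether the result is circular-arc. A model obeying the prescription clearly passes the test.

Conversely, take any model of the enlarged graph. Up to reflection, the cycle goes clockwise around the circle. Take the arcs $f_i$ as the zones. An arc prescribed from zone $i$ to zone $j$, without going all the way around, meets $f_i$ and $f_j$ and avoids $g_{i-1}$ and $g_j$. So its tail is in $f_i$ and its head is in $f_j$. An arc prescribed to go around has all its non-neighbours between $g_{i-1}$ and $g_i$. Extend it over the rest of the circle. ∎

**Lemma 3.9.** *Given a small set $Q$, one can compute a small set $\Phi\supseteq Q$ such that $y$ is not insertable on $\Phi$ near $Q$.*

*Proof.* Let $C$ be a normal model of $G_0$. Let $E$ be a hull of the union of $Q$ and the special flap. We regard runs and gaps of unions of flaps as unions of pieces. We enumerate boundedly many *options*, in three steps.

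1. Choose $C$ or its mirror image. For each kind $T$, choose a lifted run of $E$ meeting $[0,3]$ to contain $\theta_T$. This determines, for every $u\notin E$, the lift $\sigma(u)$ with head in $[\theta_T,\theta_T+1)$.
2. The *test head* of $u$ is the head of $\sigma(u)$. Its *test tail* is the tail of $\sigma(u)$ if $u$ is a neighbour of $y$, and that of $\sigma(u)-1$ otherwise. Let $F$ consist of $E$ and the flaps of the first test head and the last test tail.
3. Choose lifted runs of $F$ meeting $[-2,3]$ to contain the ends of an interval $I=[l',r']$ of length less than one.

To *cut at $I$* is to keep the arcs of the neighbours of $y$, and to replace the arc of each non-neighbour $u$ by $\sigma(u)\cap(r',l'+1)$. For each option, put the following into $\Phi$.

(i) The set $F$.

(ii) One vertex of each *sort* outside $F$. The sort of $u$ consists of its kind and the lifted gaps of $F$ containing the ends of $\sigma(u)$.

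(iii) Two adjacent vertices in different flaps outside $F$ whose cut arcs are disjoint, if there are any.

(iv) One flap $L$ outside $F$ that is not drawable, if there is one.

Here $L$ is *drawable* if its cut arcs are nonempty and $G[L]$ has a model with endpoints in the same lifted zones as the cut arcs. The zones are the pieces of $L$ and tiny intervals just before $l'$ and just after $r'$. Lemma 3.8 tests this, with a dummy zone if needed. The set $\Phi$ is small.

Suppose that $y$ is insertable on $\Phi$ near $Q$. We construct a model of $G$, which is a contradiction.

Align $C'$ with $C$ or its mirror image, preserving orientation, and take $l\in[0,1)$. The numbers $\theta_T$ select an option in step 1. By Theorem 3.3, the lifts $\sigma(u)$ have their endpoints in the same lifted pieces in both models. For $u\in E$, let $\sigma(u)$ be any fitting lift; for a universal vertex it is $\mathbb R$. From now on we work in $C'$. Cutting at $J$, and giving $J$ to $y$, yields a model of $G[\Phi+y]$, since each cut arc lies between its arcs in $D$ and in $C'$.

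*Moving $y$.* Let $h$ be the first test head and $t$ the last test tail among all non-universal vertices of $G_0$. Both belong to $F\subseteq\Phi$, by step 2. Since the lifts in $\Phi$ fit, we have $l<h$ and $l-2<t<r$.

If $h<t$, let $I$ be a slight enlargement of $[h,t]$. Then $I\subseteq J$, so the cut arcs only grow.

If $t<h$, first shrink $J$ to a tiny interval at a point $p\in J\cap(t,h)$. Then slide it left to a tiny interval $I$ just after $t$. The slide removes from the cut arcs only points in $(t+1,p+1)$. An arc containing such a point also contains the points just after $t+1$. For a non-neighbour this holds because $\sigma(u)$ starts no later than $t+1$. For a neighbour it holds because $\sigma(u)+1\supseteq[t+1,h+1]$. So no intersection is lost.

In both cases $I$ meets $\sigma(u)$ for every neighbour $u$ of $y$ in $G$. The ends of $I$ select an option in step 3, and cutting at $I$ gives a model of $G[\Phi+y]$.

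*Completing the model.* Cut all of $C'$ at $I$. No arc becomes empty, by (ii). No false edge appears, and all edges at $y$ are present. The other edges are of four types.

- Edges inside $F$ are present, by (i).
- Two vertices of one sort have the same neighbours in $F$, and their cut arcs meet the same cut arcs of $F$. So edges leaving $F$ are present, by (ii).
- For different flaps outside $F$, whether two cut arcs meet depends only on the option. So these edges are present, by (iii).
- A flap outside $F$ that lies in $\Phi$ is drawable, as the cut model shows. So all flaps outside $F$ are drawable, by (iv).

Redraw each flap outside $F$ in its zones. Its pieces contain no other endpoints, and each tiny zone contains only heads or only tails. So no other intersection changes, and we have a model of $G$. ∎

Lemma 3.9 requires knowing roughly where $y$ goes. Guessing this position already gives approximate remedies.

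**Lemma 3.10.** *Given $K\subseteq V(G_0)$, one can either compute a small set $Z\subseteq V(G_0)\setminus K$ such that $G-Z$ is circular-arc, or conclude that every remedy meets $K$.*

*Proof.* Suppose that a remedy $S$ avoids $K$. Let $D$ be a model of $G-S$ in which $y$ has endpoints. Let $D'$ be a normal model of $G_0-S$ extending it. Give each non-universal vertex $u$ a fitting lift $\sigma(u)$; for a neighbour of $y$, take the first lift with head after $l$. For each kind $T$ that occurs, let $a_T$ have the first head among these lifts, and let $b_T$ be its right blocker in $D'$.

The algorithm tries all $O(n^4)$ choices of the vertices $a_T,b_T$. For each choice it starts with $Z=\emptyset$ and performs the following round at most $s$ times, stopping when $G-Z$ is circular-arc.

1. Let $Q$ consist of the twin classes of the $a_T$ in $G_0-Z$, and of one non-universal vertex of that graph.
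2. Apply Lemma 3.9 to $G-Z$ to obtain $\Phi$.
3. Apply Lemma 3.5 to $G_0-Z$ and $\Phi$ to obtain $R$.
4. Add to $Z$ the vertices of $R$ that are neither in $K$ nor guessed.

It suffices to show that, for the correct guess, $R$ meets $S\setminus Z$ in every round.

Suppose not. Let $D''$ be a normal model of $G_0-S-Z$ extending $D'$. By Lemma 3.5, it agrees on $\Phi$ with a model equivalent to a normal model of $G_0-Z$. Let $\theta_T$ be the head of $\sigma(a_T)$ in $D''$. If $T$ does not occur, take any lifted head of $Q$ in $(l,l+1)$.

Let $u\in\Phi\setminus Q$ be non-universal and of kind $T$. Since $b_T$ survives, Lemma 2.5(a) gives $\sigma(u)^+>\theta_T$ in $D''$. For a non-neighbour, Lemma 3.6 gives $\sigma(u)^+<\theta_T+1$. For a neighbour, the lift with head in $[\theta_T,\theta_T+1)$ ends after $l$ and starts no later than $\sigma(u)$, so it meets $J$. Thus $y$ is insertable on $\Phi$ near $Q$, contrary to Lemma 3.9. ∎

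Five disjoint approximate remedies are enough to locate $y$.

**Theorem 3.11.** *One can compute a small set that meets every remedy.*

*Proof.* The vertex $y$ has a non-neighbour $y_0$, since $G$ is not circular-arc. Use Lemma 3.10 to find pairwise disjoint small sets $Z_1,\dots,Z_5$, avoiding $y_0$, such that each $G-Z_i$ is circular-arc. If a call fails, return $y_0$ together with the sets already found.

Let $N_i$ be a normal model of $G-Z_i$. Call a vertex $u\ne y$ *eligible for $i$* if it is universal in neither $G_0$ nor $G-Z_i$, and does not cover with $y$ in $N_i$. In a model equivalent to $N_i$, the *leader* of a kind is the eligible vertex of that kind whose head comes first after $y^-$.

By Theorem 3.3, all leaders lie in boundedly many computable flaps. These are the flap of $y$, the special flap, and the flaps found as follows. For each orientation, each kind and each piece of the flap of $y$, take the next piece that contains an eligible head of that kind from outside those two flaps.

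Let $Q_i$ be a hull in $N_i$ of these flaps. Let $Q$ be a hull in $G_0$ of $\bigcup_iQ_i\setminus\{y\}$ and one non-universal vertex. Obtain $\Phi$ from Lemma 3.9. Apply Lemma 3.5 to $G_0$ and $\Phi$, and to each $G-Z_i$ and $(\Phi+y)\setminus Z_i$. Return the union of the six resulting sets and $\{y_0\}$.

Suppose that a remedy $S$ avoids this union. Let $D$ be a normal model of $G-S$, and let $D'$ be a normal model of $G_0-S$ extending it. By Lemma 3.5, $D'$ agrees on $\Phi$ with a model equivalent to a normal model of $G_0$.

For $u\in\Phi$ not universal in $G_0$, let $\sigma(u)$ be the lift whose head in $D$ lies in $(l,l+1)$. It fits. Call $u$ a *candidate* if it does not cover with $y$ in $D$. Fix a kind that has candidates, and let $a$ be its candidate with the first head in $D$.

*Claim: $a\in Q$.* Lemma 2.4(b) gives at most two witnesses that $a$ and $y$ do not cover; none are needed if they are non-adjacent. Choose $i$ so that $Z_i$ avoids these witnesses, the vertex $a$, and the right blocker of $a$ in $D$.

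Let $D_i$ be a normal model of $G-S-Z_i$ extending $D$. On $(\Phi+y)\setminus Z_i$ it agrees with a model equivalent to $N_i$. So $a$ is eligible. Let $a'\in Q_i$ be the leader of its kind in that model. As $a'$ does not cover with $y$ in $D_i$, it is a candidate.

Let $l_i\le l$ be the tail of $J$ in $D_i$. The heads of $\sigma(a)$ and $\sigma(a')$ in $D_i$ lie in $(l_i,l_i+1)$. Indeed, passing $l_i+1$ would make a neighbour cover with $y$, or make a non-neighbour meet it. By Lemma 2.5(a), the head of $a$ still comes first, unless $a,a'$ are equal or twins in $G-S-Z_i$. Since $a'$ is the leader, they are equal or twins there, and hence in $G-Z_i$. So $a\in Q_i$, which proves the claim.

Let $\theta_T$ be the head of $\sigma(a)$ in $D'$. If $T$ has no candidate, take any lifted head of $Q$ in $(l,l+1)$. We check Definition 3.7 for $u\in\Phi\setminus Q$. Such a vertex is not a twin of $a$ in $G_0$, and so not in $G_0-S$.

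- *Neighbours.* Their blockers differ from $y$, so their heads stay in $(l,l+1)$ in $D'$. A candidate has $\sigma(u)^+>\theta_T$, by Lemma 2.5(a). For a non-candidate the required lift is $\sigma(u)$ or $\sigma(u)+1$, and both meet $J$.
- *Non-neighbours.* Either the right blocker of $a$ is not $y$, or all heads in question share a block of $D$. Lemma 2.5(a) gives $\sigma(u)^+>\theta_T$, and Lemma 3.6 gives $\sigma(u)^+<\theta_T+1$.

So $y$ is insertable on $\Phi$ near $Q$, contrary to Lemma 3.9. ∎

## 4 Circular-Arc Editing Algorithm

### 4.1 Bounded Rank-Width

**Lemma 4.1.** *Let $G$ be circular-arc, and let $\mathcal A$ be a laminar family of sets of cut-rank at most $w$. Then $G$ has a model in which every member of $\mathcal A$ has at most $\ell(w)$ runs, for a computable function $\ell$.*

*Proof.* Order $V$ so that all members are intervals. Among the models equivalent to a normal one, minimize the total number of runs of members.

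If $A\in\mathcal A$ has too many runs, Lemmas 3.1 and 3.2 give an exchange. Swapping it lowers the number of runs of $A$. It splits no run of a subset of $A$ or of $V\setminus A$. Every other member, or its complement, is such a subset. This contradicts minimality.

Finally, give the universal vertices nested arcs, in the fixed order, that omit only a tiny interval. This adds at most three runs to each member. ∎

**Lemma 4.2.** *Given a rank-decomposition of bounded width, one can compute a solution or decide that none exists.*

*Proof.* Enumerate the *patterns* on $2k$ labels. A pattern specifies, within the budgets, which labels are deleted and which pairs are made adjacent or non-adjacent. For each pattern we seek an injective partial assignment of labels to vertices that yields a circular-arc graph.

The operations raise cut-ranks by at most $k$. By Lemma 4.1 we need only consider models, cut open at a point, in which every set of the decomposition has at most $\ell$ runs, for a bounded $\ell$.

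A *partial solution* for such a set $A$ is an assignment into $A$ together with a list of at most $\ell$ words of endpoints, whose concatenation is a model of the modified $G[A]$. Its *signature* records the number of words, the labels used, and the set of tuples

(neighbourhood outside $A$, label, word of the tail, word of the head, order of the two)

that occur. There are boundedly many signatures. The tuple of a vertex determines both its required and its actual adjacency to every vertex outside $A$. So partial solutions with equal signatures can replace one another, word for word, in any complete solution. The replacement does not change the number of runs of a superset of $A$ or of a set disjoint from $A$.

Keep one partial solution per signature. At an internal node, combine the stored partial solutions of the children that use disjoint labels. Interleave and group their words in all ways, and keep the valid results. The root gives the answer. ∎

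### 4.2 Small Representatives

A *$c$-graph* $P$ is a graph with vertex colours in $\{1,\dots,c\}$. A *context* $H$ is a graph with a set of colours at each vertex. The graph $P\oplus H$ is their disjoint union, with each vertex of $H$ joined to the vertices of $P$ whose colour is in its set. Two $c$-graphs are *interchangeable* if the same contexts complete them to circular-arc graphs.

**Lemma 4.3.** *Every $c$-graph is interchangeable with one on at most $g(c)$ vertices, for a computable function $g$.*

*Proof.* Apply Lemma 4.1 to the single set $V(P)$. As in Lemma 4.2, two $c$-graphs realizing the same signatures are interchangeable. So the number of classes has a computable bound $\iota(c)$.

Let $P$ be a smallest member of its class. For each vertex $v$ there is a context $H$ such that $(P-v)\oplus H$ is circular-arc and $P\oplus H$ is not. These contexts can be taken from a family of size at most $2^{\iota(c)}$.

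Suppose that $P$ has a very large $0$-linked set. Then a large subset $W$ shares one context $H$, and $W$ is $0$-linked in $P\oplus H$. Apply Theorem 3.11 to this graph, with $s=1$ and any $y\in W$. Every other vertex of $W$ is a remedy by itself. So $W\setminus\{y\}$ is small, which is impossible. By Theorem 2.1, $P$ has a rank-decomposition whose width $w$ is computably bounded in $c$.

For each set $A$ of this decomposition, recolour its vertices by their old colour and their neighbourhood in $P-A$. This gives a $c'$-graph with $c'=c2^w$. Suppose that two sets $A'\subsetneq A$ give interchangeable $c'$-graphs. Substitute $A'$ for $A$, reading its colours as those of $A$ are read. The result is a smaller $c$-graph interchangeable with $P$, a contradiction. So the tree has depth at most $\iota(c')$, and $|V(P)|\le2^{\iota(c')}$. ∎

### 4.3 Irrelevant Vertices

**Lemma 4.4.** *There is a computable function $w(k)$ with the following property. Suppose we are given a set $X$ with $|X|\le2k+1$ and $G-X$ circular-arc, and a $0$-linked set $W$ of size $w(k)$. Then one can compute a vertex $v\notin X$ such that every solution for $G-v$ contains a solution for $G$.*

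*Proof.* We build sets $X=K_0\subseteq K_1\subseteq\dots\subseteq K_{2k+1}$ with $\rho(K_j)+|K_j\cap W|$ bounded.

Given $K_j$, colour its vertices by their neighbourhoods outside it. This uses a bounded number $c$ of colours and makes $H=G-K_j$ a context. For every $c$-graph $Y$ with at most $g(c)$ vertices such that $Y\oplus H$ is not circular-arc, do the following.

1. Take a minimal induced subgraph $Y'$ of $Y$ such that $Y'\oplus H$ is not circular-arc. It is nonempty because $X\subseteq K_j$. Choose $y\in Y'$.
2. The set $W\setminus K_j$ is $\rho(K_j)$-linked in $Y'\oplus H$. Apply Theorem 3.11 with $s=2k+1$, and let $R_Y$ be the part of its output that lies in $H$.

Each $R_Y$ is small in $H$, and so in $G$. Let $K_{j+1}$ be a minimizer for $\kappa(K_j\cup\bigcup_YR_Y)$.

All bounds depend only on $k$. Choose $w(k)$ large enough for every call above, and larger than the bound on $|K_{2k+1}\cap W|$. Pick $v\in W\setminus K_{2k+1}$.

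Take a solution for $G-v$, and let $S$ consist of $v$ and the touched vertices. Some $j\le2k$ satisfies $S\cap K_{j+1}=S\cap K_j$. Let $H=G-K_j$. Let $P$ be $G[K_j]$ after the operations that lie entirely inside $K_j$, and let $Y$ be interchangeable with $P$, as in Lemma 4.3.

The graph $P\oplus(H-S)$ is an induced subgraph of the edited graph. So $Y\oplus(H-S)$ is circular-arc. If $Y\oplus H$ were not, then $S\setminus K_j$ would be a remedy for $Y'\oplus H$. It would then meet $R_Y\subseteq K_{j+1}$, contrary to the choice of $j$. Hence $P\oplus H$ is circular-arc, and the operations inside $K_j$ solve $G$. ∎

### 4.4 The Running Time

**Theorem 4.5.** *There is a computable function $f$ and a deterministic algorithm with running time $f(k_1+k_2+k_3)\,n^{O(1)}$ for the following task. Given a graph $G$, it finds at most $k_1$ vertex deletions, $k_2$ edge deletions and $k_3$ edge additions that make $G$ circular-arc, or reports that this is impossible.*

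*Proof.* Add the vertices of $G$ one at a time. If some induced subgraph has no solution, neither has $G$. Otherwise, let $X$ consist of the new vertex and the vertices touched by the previous solution. Then $|X|\le2k+1$, and removing $X$ from the current graph leaves a circular-arc graph.

Run Theorem 2.1 with $w=w(k)$. As long as it returns a linked set, delete the vertex given by Lemma 4.4 and repeat. When it returns a decomposition, apply Lemma 4.2. If a solution is found, restore the deleted vertices in reverse order. Each time, test the at most $2^k$ subsets of the current solution with a recognition algorithm [20]. One of them works, by Lemma 4.4.

There are $O(n^2)$ calls in total. Each takes a bounded multiple of $n^{O(1)}$ steps. ∎

Setting two budgets to zero gives vertex deletion, edge deletion or completion. Setting $k_1=0$ and trying all splits $k_2+k_3=k$ gives edge editing.

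## 5 Concluding Remarks

The four standard modification problems for circular-arc graphs are fixed-parameter tractable, even with separate budgets. The proof uses no list of forbidden subgraphs. The obstructions it needs are found by trying to insert one vertex around one prime node of a split-tree.

The algorithm is not practical. Each round of Lemma 4.4 exponentiates the previous bound several times, so our bound on $f$ is not elementary. We do not know whether time $2^{k^{O(1)}}n^{O(1)}$ is possible, or whether there is a polynomial kernel. It would also be interesting to prove an insertion theorem for Helly circular-arc graphs [15], where redrawing a flap must in addition preserve a common point for every clique.

## References

[1] H. Bodlaender, F. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, D. Thilikos. (Meta) kernelization. *J. ACM* 63, 2016.

[2] M. Bojańczyk, M. Pilipczuk. Optimizing tree decompositions in MSO. *Log. Methods Comput. Sci.* 18, 2022.

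[3] A. Bouchet. Reducing prime graphs and recognizing circle graphs. *Combinatorica* 7, 1987.

[4] Ł. Bożyk, J. Derbisz, T. Krawczyk, J. Novotná, K. Okrasa. Vertex deletion into bipartite permutation graphs. arXiv:2010.11440.

[5] L. Cai. Fixed-parameter tractability of graph modification problems for hereditary properties. *Inform. Process. Lett.* 58, 1996.

[6] Y. Cao. Unit interval editing is fixed-parameter tractable. arXiv:1504.04470.

[7] Y. Cao, D. Marx. Interval deletion is fixed-parameter tractable. arXiv:1211.5933.

[8] Y. Cao, D. Marx. Chordal editing is fixed-parameter tractable. *Algorithmica* 75, 2016.

[9] Y. Cao, J. Wang, H. Yuan. Modification problems toward proper (Helly) circular-arc graphs. arXiv:2202.00854.

[10] B. Courcelle. Circle graphs and monadic second-order logic. *J. Applied Logic* 6, 2008.

[11] C. Crespelle, P. Drange, F. Fomin, P. Golovach. A survey of parameterized algorithms and the complexity of edge modification. arXiv:2001.06867.

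[12] W. Cunningham. Decomposition of directed graphs. *SIAM J. Algebraic Discrete Methods* 3, 1982.

[13] M. Francis, P. Hell, J. Stacho. Forbidden structure characterization of circular-arc graphs and a certifying recognition algorithm. *SODA*, 2015.

[14] E. Gioan, C. Paul, M. Tedder, D. Corneil. Practical and efficient circle graph recognition. *Algorithmica* 69, 2014.

[15] F. Gavril. Algorithms on circular-arc graphs. *Networks* 4, 1974.

[16] W.-L. Hsu. $O(m\cdot n)$ algorithms for the recognition and isomorphism problems on circular-arc graphs. *SIAM J. Comput.* 24, 1995.

[17] S. Iwata, L. Fleischer, S. Fujishige. A combinatorial strongly polynomial algorithm for minimizing submodular functions. *J. ACM* 48, 2001.

[18] T. Krawczyk. Testing isomorphism of circular-arc graphs: Hsu's approach revisited. arXiv:1904.04501.

[19] J. Lewis, M. Yannakakis. The node-deletion problem for hereditary properties is NP-complete. *J. Comput. System Sci.* 20, 1980.

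[20] R. McConnell. Linear-time recognition of circular-arc graphs. *Algorithmica* 37, 2003.

[21] S. Oum, P. Seymour. Approximating clique-width and branch-width. *J. Combin. Theory Ser. B* 96, 2006.

[22] B. Reed, K. Smith, A. Vetta. Finding odd cycle transversals. *Oper. Res. Lett.* 32, 2004.

[23] N. Robertson, P. Seymour. Graph minors XIII. The disjoint paths problem. *J. Combin. Theory Ser. B* 63, 1995.

[24] A. Tucker. An efficient test for circular-arc graphs. *SIAM J. Comput.* 9, 1980.

[25] Y. Villanger, P. Heggernes, C. Paul, J. A. Telle. Interval completion is fixed parameter tractable. *SIAM J. Comput.* 38, 2009.
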